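\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\ep{\varepsilon}

\begin{document}

\title[Entropic stable limit theorem]
{A Short Proof of the Entropic\\ Stable Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Bobkov, Chistyakov and G\"otze on convergence to stable
laws in relative entropy is proved by truncating a single convolution
factor.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $X_1,X_2,\dots$ be independent copies of a random variable, and put
$$
S_n = X_1+\dots+X_n, \qquad Z_n = \frac{S_n}{b_n}-a_n
\qquad (a_n\in\R,\ b_n>0).
$$
Suppose that $Z_n$ has a non-degenerate weak limit $Z$, written
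$Z_n\Rightarrow Z$. The law of $Z$ is then stable, with a density $\psi$.
We measure the distance from a random variable $X$ to $Z$ by the relative
entropy
$$
D(X\|Z)=\int p(x)\log\frac{p(x)}{\psi(x)}\,dx\ \in\,[0,+\infty],
$$
where $p$ is the density of $X$. It is set equal to $+\infty$ if the law
of $X$ is not absolutely continuous with respect to that of $Z$.

A stable law is called {\it non-extremal} if it is normal, or if it has
index $0<\alpha<2$ and skewness parameter $-1<\beta<1$. This note gives a
short proof of the following result of Bobkov, Chistyakov and G\"otze
\cite{BCG1}.

\begin{theorem}\label{main}
Let $Z_n\Rightarrow Z$, where $Z$ has a non-degenerate, non-extremal
stable law. Then $D(Z_n\|Z)\to0$ as $n\to\infty$ if and only if
$D(Z_m\|Z)<+\infty$ for some $m$.
\end{theorem}

The normal case is Barron's entropic central limit theorem \cite{B}, which
continues the work of Linnik \cite{Li}. Bobkov \cite{Bo} derived that case
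from a local limit theorem in Orlicz spaces; see also the survey
\cite{BCG3}. For non-normal limits, convergence in Fisher information
\cite{BCG2} and rates in relative entropy \cite{T,CCWX} are known under
stronger hypotheses. To our knowledge, the only earlier proof of the full
statement is the one in \cite{BCG1}.

That proof uses Prokhorov's decomposition of densities \cite{P}. The
density of every summand is cut at a fixed level, and the $n$-th
convolution power is expanded by the binomial formula. The relative entropy
of each term of the expansion is estimated, in order to replace the density
of $Z_n$ by a bounded one. A uniform local limit theorem and a weighted
$L^1$ approximation then lead to two final estimates, one for normal and
one for non-normal limits.

We keep the idea of cutting a density, but cut only one factor, the density
$p$ of $S_m$, and do so at the growing level $b_n$. This level suits both
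pieces. Above it, rescaling by $b_n$ at most doubles $\log p$, so the
entropy of the upper piece is bounded by the tail of a convergent integral.
The lower piece has an $L^2$ norm of polynomial growth, which is absorbed
at high frequencies by the exponential decay coming from the other $n-m$
summands. One inequality, \eqref{key} below, combines the two pieces for
all the limit laws at once. No binomial expansion, entropic approximation,
weighted estimate or uniform local limit theorem is needed, and an
arbitrary $m$ is no harder than $m=1$.

We use two classical facts about stable laws (cf.\ \cite[Ch.~2]{IL},
\cite{Z}). First, the characteristic function $f$ of $Z$ satisfies
\begin{equation}\label{modulus}
|f(t)|=e^{-c|t|^\alpha}\qquad(t\in\R)
\end{equation}
with some $c>0$ and $0<\alpha\le2$, so that $\psi$ is bounded and
continuous. Second, in the non-extremal case with $\alpha<2$, the density
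is everywhere positive and $|x|^{1+\alpha}\psi(x)$ has positive limits at
$\pm\infty$. Hence, for some $c_0>0$,
\begin{equation}\label{lower}
\psi(x)\ge c_0\,(1+|x|)^{-(1+\alpha)}\qquad(x\in\R).
\end{equation}
Nothing is quoted from the theory of domains of attraction: the few bounds
we need are derived in Section 3.

\section{{\bf Bounds on Relative Entropy}}

In this section $Z$ may be any random variable with a bounded positive
density $\psi$. We write $\log^+y=\max(\log y,0)$ and $0\log0=0$. The first
statement is standard.

\begin{proposition}\label{finite}
If $D(X\|Z)<+\infty$, then $X$ has a density $p$ with
$\int p\log^+p\,dx<+\infty$. If in addition $Z$ is normal, then
$\E X^2<+\infty$.
\end{proposition}

\begin{proof}
Take $y=p/\psi$ in Young's inequality $yv\le y\log y+e^v$ and integrate
against $\psi$. For every measurable $v\ge0$, this gives
$$
\int v\,p\,dx\le D(X\|Z)+\int e^v\,\psi\,dx .
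$$
For $v=\log^+p$, the last integral is at most
$\int(1+p)\,\psi\,dx\le1+\sup\psi$. For normal $Z$, it is also finite when
$v(x)=\lambda x^2$ with a small $\lambda>0$.
\end{proof}

The next inequality carries the proof. Bounds on the relative entropy by
the $L^2$ distance, for normal $Z$ and square integrable densities, were
given by Bobkov and Marsiglietti \cite{BM}. Here the density may have an
additional part outside $L^2$.

\begin{proposition}\label{split}
Let $X$ have density $q+r$, where $q,r\ge0$ and $q\in L^2(\R)$. Then, for
every $\ep>0$,
\begin{equation}\label{key}
D(X\|Z)\le\frac1\ep\,\|q\|_2\,\|q-\psi\|_2
+\int r\log^+\frac r\ep\,dx
+\E\log\Big(1+\frac{2\ep}{\psi(X)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By the log-sum inequality (the convexity of $y\log y$), followed by
$\log y\le y-1$, we have at every point
$$
(q+r)\log\frac{q+r}{\psi+2\ep}
\ \le\ q\log\frac q{\psi+\ep}+r\log\frac r\ep
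\ \le\ \frac{q\,|q-\psi|}\ep+r\log^+\frac r\ep .
$$
Add $(q+r)\log(1+2\ep/\psi)$ to both sides, integrate, and apply the
Cauchy--Schwarz inequality.
\end{proof}

\section{{\bf Characteristic Functions and Tails}}

From now on $Z_n\Rightarrow Z$ as in Theorem \ref{main}. Let $f_n$ be the
characteristic function of $Z_n$, and put
$$
u(t)=-\log|\E\,e^{itX_1}|,\qquad
u_n(t)=n\,u(t/b_n)=-\log|f_n(t)|,\qquad \gamma=\alpha/2 .
$$
The functions $u$ and $u_n$ are even, with values in $[0,+\infty]$. By
\eqref{modulus} and the weak convergence,
\begin{equation}\label{unif}
u_n(t)\to c\,|t|^\alpha\qquad\mbox{uniformly on bounded sets.}
\end{equation}

Both lemmas of this section are essentially classical (cf.\ \cite{IL}).
The first one is proved by the doubling argument familiar from Potter's
bounds for regularly varying functions.

\begin{lemma}\label{cf}
We have $b_n\to\infty$ and $b_n=O(n^{1/\gamma})$. Moreover, there is
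$\delta>0$ such that, for all large $n$,
\begin{align}
u_n(t)&\le 3c\,|t|^\gamma &&(|t|\le1), \label{small}\\
u_n(t)&\ge \tfrac c2\,|t|^\gamma &&(1\le|t|\le\delta b_n). \label{large}
\end{align}
\end{lemma}

\begin{proof}
If $b_n$ were bounded along a subsequence, then so would be
$nu(t)=u_n(b_nt)$ for each $t$. This would force $u\equiv0$, contrary to
\eqref{unif}. So $b_n\to\infty$. Next, for $t_n=1/\max(b_n,b_{n+1})$,
\eqref{unif} gives
$$
n\,u(t_n)=c\,(b_nt_n)^\alpha+o(1),\qquad
(n+1)\,u(t_n)=c\,(b_{n+1}t_n)^\alpha+o(1).
$$
The left-hand sides differ by $u(t_n)=O(1/n)$, and one of $b_nt_n$,
$b_{n+1}t_n$ equals $1$. Hence $b_{n+1}/b_n\to1$.

For $t>0$, let $n=n(t)$ be the first index with $b_nt\ge1$. As
$t\downarrow0$, we have $n\to\infty$ and $1\le b_nt<b_n/b_{n-1}\to1$. By
\eqref{unif}, $nu(t)\to c$ and $nu(2t)\to2^\alpha c$. Since
$\gamma<\alpha$, there is $\delta>0$ such that
$$
2^\gamma u(t)\le u(2t)<+\infty\qquad(0<t\le\delta).
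$$
Thus $w_n(t)=u_n(t)/t^\gamma$ satisfies $w_n(t)\le w_n(2t)$ for
$0<t\le\delta b_n$. For large $n$ we have $\delta b_n\ge1$ and, by
\eqref{unif}, $c/2\le w_n\le3c$ on $[1,2]$. Doubling $t\in(0,1]$ until it
lies in $[1,2]$ gives \eqref{small}, and halving $t\in[1,\delta b_n]$
gives \eqref{large}. Finally, \eqref{large} at $t=\delta b_n$ reads
$\frac c2(\delta b_n)^\gamma\le nu(\delta)$, so $b_n=O(n^{1/\gamma})$.
\end{proof}

\begin{lemma}\label{ui}
If $Z$ is normal, assume that $\E X_1^2<+\infty$. Then, for some $n_1$, the
random variables $\log(1+1/\psi(Z_n))$, $n\ge n_1$, are uniformly
integrable.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants which do not depend on $n$ and $x$.

Let $\alpha<2$, and let $Z_n'$ be an independent copy of $Z_n$. The
characteristic function of $Z_n-Z_n'$ is $e^{-2u_n}$. By the usual tail
bound in terms of characteristic functions and by \eqref{small}, for
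$x\ge2$ and large $n$,
$$
\P\{|Z_n-Z_n'|>x\}\le\frac x2\int_{-2/x}^{2/x}
\big(1-e^{-2u_n(t)}\big)\,dt\le Cx^{-\gamma}.
$$
By tightness, there is $R$ with $\P\{|Z_n'|\le R\}\ge1/2$ for all $n$.
Therefore
$$
\P\{|Z_n|>x+R\}\le2\,\P\{|Z_n-Z_n'|>x\}\le Cx^{-\gamma},
$$
and $\E\,|Z_n|^{\gamma/2}\le C$ for large $n$. This suffices, since
$\log(1+1/\psi(x))\le C\log(2+|x|)$ by \eqref{lower}.

Let $\alpha=2$, and put $Y_n=(S_n-\E S_n)/\sqrt{{\rm Var}(S_n)}$. These
variables converge weakly to the standard normal law and $\E Y_n^2=1$, so
the $Y_n^2$ are uniformly integrable. We have $Z_n=\lambda_nY_n+\mu_n$,
where the constants $\lambda_n>0$ and $\mu_n$ are bounded, by the
convergence of types theorem. Hence the $Z_n^2$ are uniformly integrable.
This suffices, since now $\log(1+1/\psi(x))\le C(1+x^2)$.
\end{proof}

\section{{\bf Truncation of One Convolution Factor}}

Fix $m$, and assume in this section that $S_m$ has a density $p$ with
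\begin{equation}\label{llogl}
\int p\log^+p\,dx<+\infty .
\end{equation}
For $n\ge2m$, write $Z_n=S_m/b_n+W_n$, where $W_n=(S_n-S_m)/b_n-a_n$ is
independent of $S_m$. Cut $p$ at the level $b_n$,
$$
\rho_n=p\,1_{\{p\le b_n\}},\qquad \tau_n=p\,1_{\{p>b_n\}} .
$$
Then $Z_n$ has density $q_n+r_n$, where
$$
q_n(x)=\E\,b_n\,\rho_n\big(b_n(x-W_n)\big),\qquad
r_n(x)=\E\,b_n\,\tau_n\big(b_n(x-W_n)\big).
$$
The function $q_n$ is bounded and integrable, so it belongs to $L^2(\R)$.

\begin{lemma}\label{upper}
For every $\ep>0$, we have $\int r_n\log^+(r_n/\ep)\,dx\to0$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
The function $y\mapsto y\log^+(y/\ep)$ is convex on $[0,+\infty)$. By
Jensen's inequality, Fubini's theorem and a change of variable,
$$
\int r_n\log^+\frac{r_n}\ep\,dx
\ \le\ \int_{\{p>b_n\}}p\log^+\frac{b_n\,p}\ep\,dx
\ \le\ \int_{\{p>b_n\}}p\log^+\frac{p^2}\ep\,dx .
$$
The last integrand is integrable over $\R$ by \eqref{llogl}, and
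$b_n\to\infty$.
\end{proof}

For the lower piece we split the frequencies as in Gnedenko's local limit
theorem (cf.\ \cite[Ch.~4]{IL}). We write
$\hat g(t)=\int e^{itx}g(x)\,dx$.

\begin{lemma}\label{local}
We have $\|q_n-\psi\|_2\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, it is enough to show that $\hat q_n\to f$ in
$L^2(\R)$. The convergence holds pointwise, because $f_n\to f$ and
$$
|f_n-\hat q_n|\le\int r_n\,dx=\int_{\{p>b_n\}}p\,dx\to0 .
$$
Moreover, $\hat q_n(t)=\hat\rho_n(t/b_n)\,\E\,e^{itW_n}$ and
$2(n-m)\ge n$, so
\begin{equation}\label{dom}
|\hat q_n(t)|^2\le|\hat\rho_n(t/b_n)|^2\,e^{-u_n(t)} .
\end{equation}

On $|t|\le\delta b_n$, by \eqref{large} and $|\hat\rho_n|\le1$, the
right-hand side is at most $e^{c(1-|t|^\gamma)/2}$ for large $n$. By
dominated convergence, $\hat q_n\,1_{\{|t|\le\delta b_n\}}\to f$ in
$L^2(\R)$.

For the other frequencies, note that $e^{-mu}=|\hat p|$. This function is
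continuous, is less than $1$ for $t\ne0$, and vanishes at infinity. Hence
$\theta=\sup_{|t|\ge\delta}e^{-u(t)}<1$. By \eqref{dom} and Plancherel's
theorem,
$$
\int_{|t|>\delta b_n}|\hat q_n(t)|^2\,dt
\ \le\ 2\pi\,\theta^n\,b_n\int\rho_n^2\,dx
\ \le\ 2\pi\,\theta^n\,b_n^2 .
$$
This tends to zero, since $b_n=O(n^{1/\gamma})$.
\end{proof}

\section{{\bf Proof of Theorem \ref{main}}}

The ``only if'' part is immediate. Conversely, let $D(Z_m\|Z)<+\infty$.
Relative entropy is unchanged when the same invertible affine map is
applied to both arguments, so Proposition \ref{finite} applies to the pair
$S_m$ and $b_m(Z+a_m)$. Thus $S_m$ has a density satisfying \eqref{llogl}.
In the normal case we also get $\E S_m^2<+\infty$, and hence
$\E X_1^2<+\infty$ by independence and Fubini's theorem. So all the lemmas
above are available.

Fix $0<\ep\le1/2$ and apply \eqref{key} with $X=Z_n$, $q=q_n$ and $r=r_n$.
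As $n\to\infty$, the first term on the right tends to zero by Lemma
\ref{local}, and the second by Lemma \ref{upper}. In the third term, the
function $\log(1+2\ep/\psi)$ is continuous and lies between $0$ and
$\log(1+1/\psi)$. By Lemma \ref{ui} and $Z_n\Rightarrow Z$, we may pass to
the limit under the expectation, and the limit is finite. Therefore
$$
\limsup_{n\to\infty}D(Z_n\|Z)\ \le\
\E\log\Big(1+\frac{2\ep}{\psi(Z)}\Big)\ <\ +\infty .
$$
As $\ep\downarrow0$, the last expectation tends to zero by dominated
convergence. Hence $D(Z_n\|Z)\to0$. \qed

\begin{thebibliography}{C-C-W-X}

\bibitem[B]{B} A. R. Barron. Entropy and the central limit theorem.
Ann. Probab. 14 (1986), 336--342.

\bibitem[Bo]{Bo} S. G. Bobkov. Local limit theorems for densities in
Orlicz spaces. J. Math. Sci. 242 (2019), 52--68.

\bibitem[B-C-G1]{BCG1} S. G. Bobkov, G. P. Chistyakov and F. G\"otze.
Convergence to stable laws in relative entropy. J. Theoret. Probab. 26
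(2013), 803--818. Our description of the proof follows arXiv:1104.4360.

\bibitem[B-C-G2]{BCG2} S. G. Bobkov, G. P. Chistyakov and F. G\"otze.
Fisher information and convergence to stable laws. Bernoulli 20 (2014),
1620--1646.

\bibitem[B-C-G3]{BCG3} S. G. Bobkov, G. P. Chistyakov and F. G\"otze.
R\'enyi divergences in central limit theorems: old and new.
arXiv:2503.03926 (2025).

\bibitem[B-M]{BM} S. G. Bobkov and A. Marsiglietti. Entropic CLT for
smoothed convolutions and associated entropy bounds.
arXiv:1903.03666 (2019).

\bibitem[C-C-W-X]{CCWX} P. Chen, Z.-Q. Chen, L. Wang and L. Xu. Entropy
bounds for the multivariate stable central limit theorem.
arXiv:2612.26019 (2026).

\bibitem[I-L]{IL} I. A. Ibragimov and Yu. V. Linnik. Independent and
Stationary Sequences of Random Variables. Wolters-Noordhoff, Groningen,
1971.

\bibitem[Li]{Li} Yu. V. Linnik. An information-theoretic proof of the
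central limit theorem with the Lindeberg condition. Theory Probab. Appl. 4
(1959), 288--299.

\bibitem[P]{P} Yu. V. Prokhorov. A local theorem for densities (Russian).
Dokl. Akad. Nauk SSSR 83 (1952), 797--800.

\bibitem[T]{T} G. Toscani. Entropy inequalities for stable densities and
strengthened central limit theorems. J. Stat. Phys. 165 (2016), 371--389.

\bibitem[Z]{Z} V. M. Zolotarev. One-Dimensional Stable Distributions.
Transl. Math. Monographs 65, Amer. Math. Soc., Providence, RI, 1986.

\end{thebibliography}

\end{document}
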